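# Simplicity of twisted C\*-algebras of arbitrary higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Sims characterised simplicity of $C^*(\Lambda)$ for row-finite locally convex $k$-graphs. We give a necessary and sufficient condition, in terms of finite paths, for every $k$-graph and every circle-valued 2-cocycle. Not even finite alignment is assumed. We also determine exactly when the twisted Cuntz–Krieger uniqueness theorem holds, and we compute the primitive ideal space for every cofinal graph.

## 1. Background and results

### 1.1 The best previous results

- Robertson and Sims [RS] proved that, for $\Lambda$ row-finite and locally convex, $C^*(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and has no local periodicity.
- Lewin and Sims [LS] and Shotwell [Sh] extended this to *finitely aligned* graphs, those for which every set $\operatorname{MCE}(\mu,\nu)$ is finite. A version for untwisted Hausdorff étale groupoids is in [BCFS].
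- Sims, Whitehead and Whittaker [SWW] defined twisted algebras $C^*(\Lambda,c)$ for finitely aligned graphs. Here aperiodicity is no longer necessary for simplicity. They obtained sufficient conditions only.
- Kumjian, Pask and Sims [KPS] characterised twisted simplicity for *row-finite graphs without sources*, by minimality of an auxiliary groupoid action. Armstrong, Brownlowe and Sims [ABS] extended this to actions of $\mathbb N^k$ by everywhere-defined local homeomorphisms. The shifts of a general finitely aligned graph are only partially defined.
- Primitive ideals of untwisted algebras are described in [CKSS] and [CN].
- Without finite alignment there are Spielberg's groupoid models [Sp]. There is also the general sufficient condition of Kwaśniewski and Meyer [KM] for simplicity of essential groupoid algebras: minimality together with topological freeness.

I know of no earlier characterisation for twisted finitely aligned graphs. Beyond finite alignment I know of no graph-theoretic characterisation, even without a twist. This survey and the references are from memory.

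### 1.2 Definitions

Throughout, $\Lambda$ is an arbitrary nonempty $k$-graph. An *extension* of $\lambda$ is a path $\lambda\tau$, where $\tau$ may be a vertex. Two paths *meet* if they have a common extension. Unique factorisation gives:

> **(F)** Paths of equal degree that meet are equal.

Let $c$ be a $\mathbb T$-valued 2-cocycle. Thus $c$ is defined on composable pairs, equals $1$ when either argument is a vertex, and satisfies
$$c(\lambda,\mu)c(\lambda\mu,\nu)=c(\mu,\nu)c(\lambda,\mu\nu).$$
We write $c(\lambda,\mu,\nu)$ for this common value.

**The algebra.** Consider the relations

- (R1) the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- (R2) $t_\mu t_\nu=c(\mu,\nu)t_{\mu\nu}$ when $s(\mu)=r(\nu)$;
- (R3) $t_\mu^*t_\mu=t_{s(\mu)}$;
- (R4) $t_\mu^*t_\nu=0$ when $\mu$ and $\nu$ do not meet.

A *model* is a C\*-algebra generated by such a family, with every $t_v\ne0$, that carries a gauge action $\gamma_g(t_\lambda)=g^{d(\lambda)}t_\lambda$ of $\mathbb T^k$.

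**Proposition 1.** *There is a model $\mathcal O(\Lambda,c)$, with generators $S_\lambda$, onto which every model maps by $t_\lambda\mapsto S_\lambda$. If $\Lambda$ is finitely aligned, then $\mathcal O(\Lambda,c)$ is the usual algebra $C^*(\Lambda,c)$.*

Without finite alignment one can impose various further relations. By Proposition 1, $\mathcal O(\Lambda,c)$ is the only model that can be simple. I do not address when a particular other model coincides with it.

**Cofinality.** Let $L_\lambda:s(\lambda)\Lambda\to\lambda\Lambda$ be the bijection $\tau\mapsto\lambda\tau$. Following [Sp], a *zigzag* is a finite composition of such partial bijections and their inverses.

Call $\Lambda$ *cofinal* if, for all vertices $v,w$, there are finitely many zigzags such that every path in $v\Lambda$ has an extension which one of them maps into $w\Lambda$. For finitely aligned graphs this is the usual notion (see §3).

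**Holonomy.** A pair $(\mu,\nu)$ is *periodic* if $s(\mu)=s(\nu)$ and $\mu\tau$ meets $\nu\tau$ for every $\tau\in s(\mu)\Lambda$. Its *degree* is $d(\mu)-d(\nu)$. By (F), the degree is zero only when $\mu=\nu$. Aperiodicity in the sense of [LS] says that there is no periodic pair with $\mu\neq\nu$.

The *holonomy set* $H_c(\mu,\nu)\subseteq\mathbb T$ of a periodic pair consists of all numbers
$$
\frac{c(\mu,\alpha,\xi)\,c(\nu,\beta,\eta)}{c(\nu,\alpha,\eta)\,c(\mu,\beta,\xi)},
\qquad\text{where }\ \mu\alpha\xi=\nu\alpha\eta\ \text{ and }\ \mu\beta\xi=\nu\beta\eta. \tag{1}
$$

Let $\operatorname{Per}(\Lambda,c)$ be the set of $p\in\mathbb Z^k$ such that, for every $\varepsilon>0$, some periodic pair of degree $p$ has its whole holonomy set within $\varepsilon$ of $1$. The pairs $(v,v)$ show that $0\in\operatorname{Per}(\Lambda,c)$.

### 1.3 The new results

**Theorem A.** *For every $k$-graph $\Lambda$ and every cocycle $c$, the algebra $\mathcal O(\Lambda,c)$ is simple if and only if*

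1. *$\Lambda$ is cofinal, and*
2. *$H_c(\mu,\nu)$ is dense in $\mathbb T$ for every periodic pair with $\mu\ne\nu$.*

For $c=1$ every holonomy set is $\{1\}$, so condition 2 is aperiodicity. Theorem A therefore contains the simplicity theorems of [RS], [LS] and [Sh], and removes their finiteness hypotheses. It also settles the twisted problem for all the algebras $C^*(\Lambda,c)$ of [SWW].

**Theorem B.** *For every $\Lambda$ and $c$, the following are equivalent.*

1. *Every nonzero ideal of $\mathcal O(\Lambda,c)$ contains a vertex projection.*
2. *$H_c(\mu,\nu)$ is dense in $\mathbb T$ for every periodic pair with $\mu\neq\nu$.*
3. *$\operatorname{Per}(\Lambda,c)=\{0\}$.*

**Theorem C.** *Let $\Lambda$ be cofinal.*

1. *$\operatorname{Per}(\Lambda,c)$ is a subgroup of $\mathbb Z^k$, and $\operatorname{Prim}\mathcal O(\Lambda,c)$ is homeomorphic to its dual, a torus of dimension at most $k$.*
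2. *Suppose also that $\Lambda$ has finitely many vertices or is strongly connected. Then $\operatorname{Per}(\Lambda,c)$ is the set of degrees of periodic pairs with $H_c(\mu,\nu)=\{1\}$. Hence $\mathcal O(\Lambda,c)$ is simple if and only if no periodic pair with $\mu\ne\nu$ has trivial holonomy.*

To my knowledge, the twisted statements B and C(2) are new even for row-finite graphs without sources. Example 3 shows that Theorem A covers non-exact algebras. So it cannot be reduced to the earlier $k$-graph theorems by a Morita equivalence, which was the method of [RS].

**Borrowed ideas.** The co-universal viewpoint is that of Katsura and of [CLSV]. The ideal $J$ below is modelled on the singular ideal of [KM]. Periodic pairs come from [LS] and correspond to the cycline pairs of [BNR]. Central unitaries attached to periods appear in work of Davidson and Yang and in [CKSS]. Compression by long paths goes back to Cuntz, and Lemma 9 is in the spirit of Connes-spectrum arguments.

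Beyond textbook C\*-algebra theory, the proofs use only the gauge-invariant uniqueness theorem of [SWW], and only for the second sentence of Proposition 1.

## 2. The algebra

A property holds for *almost all* paths if every path has an extension all of whose extensions have the property. We use the same language inside $v\Lambda$. If finitely many properties each hold for almost all paths, so does their conjunction.

A *word* $x$ is a finite product of letters $t_\lambda$ and $t_\lambda^*$. Giving these letters degrees $d(\lambda)$ and $-d(\lambda)$ defines $d(x)\in\mathbb Z^k$. Replacing them by $L_\lambda$ and $L_\lambda^{-1}$ defines a zigzag $\zeta_x$. If $\mu=\zeta_x(\lambda)$ is defined, then
$$
xt_\lambda\in\mathbb T t_\mu,\qquad s(\mu)=s(\lambda),\qquad d(\mu)=d(\lambda)+d(x),\qquad \zeta_x(\lambda\tau)=\mu\tau .
$$

**Lemma 2.** *Let $x$ be a word in a family satisfying (R1)–(R4). For almost all $\lambda$, either $\zeta_x(\lambda)$ is defined or $xt_\lambda=0$. If $d(x)=0$, then $t_\lambda^*xt_\lambda\in\mathbb Ct_{s(\lambda)}$ for almost all $\lambda$.*

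*Proof.* Both alternatives pass to extensions, so it suffices to find one suitable extension of a given path. We induct on length, starting from the empty word.

Write $x=yx'$ with $y$ a letter. Extend $\lambda$ so that $x't_\lambda=0$ or $\mu=\zeta_{x'}(\lambda)$ is defined. Only the second case needs attention.

- If $y=t_\kappa$, then either $\kappa\mu$ is defined or $xt_\lambda=0$.
- If $y=t_\kappa^*$ and $\kappa$ does not meet $\mu$, then $xt_\lambda=0$.
- If $y=t_\kappa^*$ and $\mu\tau\in\kappa\Lambda$ for some $\tau$, then $\zeta_x(\lambda\tau)$ is defined.

The last assertion follows from (F), (R3) and (R4). ∎

Let $\mathcal U$ be the universal C\*-algebra for (R1)–(R4). It has a gauge action. Its vertex projections are nonzero, because the operators $\delta_\mu\mapsto c(\lambda,\mu)\delta_{\lambda\mu}$ on $\ell^2(\Lambda)$ (zero when $s(\lambda)\ne r(\mu)$) satisfy the relations. Put
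$$
J=\{a\in\mathcal U:\ \text{for each }\varepsilon>0,\ \|at_\lambda\|<\varepsilon\text{ for almost all }\lambda\}.
$$
Note that $\|at_{\lambda\tau}\|\le\|at_\lambda\|$. The set $J$ is a closed gauge-invariant left ideal containing no $t_v$.

It is also a right ideal. Let $a\in J$ and let $x$ be a word. Extend a given path to $\lambda$ with $xt_\lambda=0$ or $xt_\lambda\in\mathbb Tt_\mu$. In the second case $\|axt_{\lambda\tau}\|=\|at_{\mu\tau}\|$, which is less than $\varepsilon$ for suitable $\tau$.

Define
$$A=\mathcal O(\Lambda,c)=\mathcal U/J,\qquad S_\lambda=t_\lambda+J,\qquad Q_\lambda=S_\lambda S_\lambda^*.$$
Then $A$ is a model. Write $\Phi=\int_{\mathbb T^k}\gamma_g\,dg$ for the faithful expectation onto the fixed-point algebra, in either $\mathcal U$ or $A$.

**Lemma 3.**

(a) *If $0\ne a\in A$, there are $\lambda_0$ and $\delta>0$ with $\|aS_\lambda\|\ge\delta$ for all $\lambda\in\lambda_0\Lambda$. In particular, if $aS_\lambda=0$ for almost all $\lambda$, then $a=0$.*

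(b) *A gauge-invariant ideal $I$ of $\mathcal U$ with $I\not\subseteq J$ contains a vertex projection. Hence so does every nonzero gauge-invariant ideal of $A$.*

*Proof.* (a) Suppose the conclusion fails, and lift $a$ to $\tilde a\in\mathcal U$. Given $\varepsilon>0$, every path has an extension $\lambda$ with $\|aS_\lambda\|<\varepsilon$. Choose $j\in J$ with $\|\tilde at_\lambda-j\|<\varepsilon$, and then $\tau\in s(\lambda)\Lambda$ with $\|jt_\tau\|<\varepsilon$. Then $\|\tilde at_{\lambda\tau}\|<2\varepsilon$. So $\tilde a\in J$, a contradiction.

(b) Take $a\in I\setminus J$ and put $b=\Phi(a^*a)\in I$. Since $\Phi$ is faithful on $A$, we have $b^{1/2}\notin J$. So there are $\lambda_0$ and $\delta>0$ with $\|t_\lambda^*bt_\lambda\|\ge\delta$ for all $\lambda\in\lambda_0\Lambda$.

Choose a linear combination $b_0$ of degree-zero words with $\|b-b_0\|<\delta/2$. By Lemma 2, $t_\lambda^*b_0t_\lambda=zt_{s(\lambda)}$ for some $\lambda\in\lambda_0\Lambda$ and $z\in\mathbb C$. Then $|z|>\delta/2$, while $|z|\,\|t_{s(\lambda)}+I\|<\delta/2$. A projection of norm less than one is zero, so $t_{s(\lambda)}\in I$. ∎

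For fixed $\mu$, almost every $\lambda$ either extends $\mu$ or does not meet it. Therefore
$$
Q_\mu S_\lambda=1_{\mu\Lambda}(\lambda)S_\lambda\quad\text{for almost all }\lambda. \tag{2}
$$

**Proof of Proposition 1.** Every model is $\mathcal U/I$ for a gauge-invariant ideal $I$ containing no vertex projection. Lemma 3(b) gives $I\subseteq J$.

Now let $\Lambda$ be finitely aligned. In [SWW], $C^*(\Lambda,c)$ is the universal algebra for (R1)–(R3) together with
$$
t_\mu t_\mu^*t_\nu t_\nu^*=\sum_{\kappa\in\operatorname{MCE}(\mu,\nu)}t_\kappa t_\kappa^*,
\qquad
\prod_{\mu\in E}(t_v-t_\mu t_\mu^*)=0\quad(E\subseteq v\Lambda\text{ finite exhaustive}).
$$
The set $\mu\Lambda\cap\nu\Lambda$ is the disjoint union of the sets $\kappa\Lambda$ with $\kappa\in\operatorname{MCE}(\mu,\nu)$. Also, almost every path in $v\Lambda$ extends a member of $E$. So the $S_\lambda$ satisfy both relations, by (2) and Lemma 3(a).

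We obtain a gauge-equivariant surjection $C^*(\Lambda,c)\to A$ that kills no vertex projection. The gauge-invariant uniqueness theorem of [SWW] states that any such homomorphism is injective. ∎

## 3. Cofinality

**Lemma 4.** *$\Lambda$ is cofinal if and only if every vertex projection generates $A$ as an ideal.*

*Proof.* Suppose $\zeta_{x_1},\dots,\zeta_{x_n}$ witness cofinality for $v,w$. Put $y_i=S_wx_i$. Each $y_i$ is a contraction.

If $\zeta_{y_i}(\lambda)$ is defined, then $S_\lambda^*(1-y_i^*y_i)S_\lambda=0$, and so $y_i^*y_iS_\lambda=S_\lambda$. Thus, for almost all $\lambda\in v\Lambda$, each $y_i^*y_iS_\lambda$ is $0$ or $S_\lambda$, and at least one is $S_\lambda$. Lemma 3(a) gives
$$(1-y_1^*y_1)\cdots(1-y_n^*y_n)S_v=0.$$
Expanding shows that $S_v$ lies in the ideal generated by $S_w$. As $v$ is arbitrary, that ideal is $A$.

Conversely, suppose $S_w$ generates $A$. Choose finitely many $a_i\in A$ and words $x_i$ with $\|S_v-\sum_i a_iS_wx_i\|<1$. For each $\lambda\in v\Lambda$, some $S_wx_iS_\lambda$ is then nonzero. By Lemma 2, for almost all $\lambda\in v\Lambda$, some $\zeta_{x_i}(\lambda)$ is defined and lies in $w\Lambda$. ∎

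For finitely aligned graphs, [LS] defines cofinality as follows: for all $v,w$ there is a finite exhaustive $E\subseteq v\Lambda$ with $w\Lambda s(\alpha)\neq\emptyset$ for all $\alpha\in E$.

This implies our condition, using one zigzag $L_\beta L_\alpha^{-1}$ with $\beta\in w\Lambda s(\alpha)$ for each $\alpha\in E$. Conversely, finite alignment makes each $L_\mu^{-1}L_\nu$, and hence each zigzag, a finite union of maps $L_\beta L_\alpha^{-1}$. Decompose the witnessing zigzags in this way. The paths $\alpha\in v\Lambda$ that occur with $r(\beta)=w$ form the required set $E$.

## 4. Holonomy

Put $\rho_\lambda(a)=S_\lambda^*aS_\lambda$. These maps are contractive and gauge-equivariant, and $\rho_{\lambda\tau}=\rho_\tau\circ\rho_\lambda$.

Let $D_v$ be the algebra of elements of $S_vAS_v$ that commute with every $Q_\tau$, $\tau\in v\Lambda$. Then
$$
aS_\alpha=S_\alpha\rho_\alpha(a)\qquad(a\in D_v,\ \alpha\in v\Lambda). \tag{3}
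$$
Together with $S_\alpha Q_\tau=Q_{\alpha\tau}S_\alpha$, this shows that $\rho_\alpha:D_v\to D_{s(\alpha)}$ is a unital \*-homomorphism.

Let $G_v$ be the group of unitaries of $D_v$ that are scalar multiples of words. Each $U\in G_v$ has a degree, determined by $\gamma_g(U)=g^{d(U)}U$. The map $\rho_\alpha$ sends $G_v$ into $G_{s(\alpha)}$ and preserves degrees.

**Lemma 5.** *If $(\mu,\nu)$ is periodic with source $v$, then $W_{\mu,\nu}:=S_\nu^*S_\mu$ lies in $G_v$. For $\tau\in v\Lambda$, the pair $(\mu\tau,\nu\tau)$ is periodic and $\rho_\tau(W_{\mu,\nu})\in\mathbb TW_{\mu\tau,\nu\tau}$.*

*Proof.* The second sentence is immediate from the definitions.

Every extension of $\mu$ meets $\nu$, and vice versa. So almost every path extends both of them or neither. By (2) and Lemma 3(a), $Q_\mu=Q_\nu$. Hence $W=W_{\mu,\nu}$ is unitary in $S_vAS_v$. Likewise $Q_{\mu\tau}=Q_{\nu\tau}$, so $WQ_\tau W^*=S_\nu^*Q_{\mu\tau}S_\nu=Q_\tau$. ∎

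**Lemma 6.**

(a) *If $U,V\in G_v$ have equal degree, then $\rho_\lambda(U)\in\mathbb T\rho_\lambda(V)$ for almost all $\lambda\in v\Lambda$.*

(b) *Let $a$ be a linear combination of words of degree $p$. For almost all $\lambda$, the element $\rho_\lambda(a)$ is zero or a scalar multiple of $W_{\mu,\nu}$ for some periodic pair of degree $p$.*

*Proof.* For (a), apply the last assertion of Lemma 2 to $UV^*$.

In (b), both alternatives pass to extensions. First let $a$ be a single word. After extending $\lambda$, either $aS_\lambda=0$ or $\mu=\zeta_a(\lambda)$ is defined. In the latter case $\rho_{\lambda\tau}(a)\in\mathbb TS_{\lambda\tau}^*S_{\mu\tau}$ for all $\tau$. Either $(\mu,\lambda)$ is periodic, or this vanishes for some $\tau$.

For a linear combination, apply this to each word. Then use (a) to make the surviving terms proportional. ∎

For $U\in G_v$ define
$$
H(U)=\{h\in\mathbb T:\ \rho_\alpha(U)=h\rho_\beta(U)\text{ for some }\alpha,\beta\in v\Lambda\text{ with }s(\alpha)=s(\beta)\}.
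$$
Clearly $H(zU)=H(U)$ for $z\in\mathbb T$, and $H(\rho_\lambda(U))\subseteq H(U)$ for $\lambda\in v\Lambda$.

**Lemma 7.** *Let $(\mu,\nu)$ be periodic with source $v$, and put $W=W_{\mu,\nu}$. Suppose $\alpha,\beta\in v\Lambda$ have the same source and $\mu\alpha\xi=\nu\alpha\eta$. Then $\mu\beta\xi=\nu\beta\eta$, and $\rho_{\alpha\xi}(W)=h\rho_{\beta\xi}(W)$, where $h$ is the number (1). Consequently $H(W)=H_c(\mu,\nu)$.*

*Proof.* Relations (R2) and (R3) give
$$
\rho_\alpha(W)S_\xi=S_\alpha^*S_\nu^*S_\mu S_\alpha S_\xi=\frac{c(\mu,\alpha,\xi)}{c(\nu,\alpha,\eta)}\,S_\eta. \tag{4}
$$
By Lemma 6(a), there is $\tau$ with $\rho_{\beta\xi\tau}(W)\in\mathbb T\rho_{\alpha\xi\tau}(W)$. By (3) and (4),
$$\rho_\beta(W)S_{\xi\tau}\in\mathbb T\rho_\alpha(W)S_{\xi\tau}=\mathbb TS_{\eta\tau}.$$
Hence $S_{\nu\beta\eta\tau}^*S_{\mu\beta\xi\tau}\ne0$, so $\mu\beta\xi$ meets $\nu\beta\eta$. These paths have equal degree, so they are equal by (F).

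Thus (4) also holds with $\beta$ in place of $\alpha$, and $\rho_\alpha(W)S_\xi=h\rho_\beta(W)S_\xi$. Multiplying on the left by $S_\xi^*$ gives the stated identity. In particular $H_c(\mu,\nu)\subseteq H(W)$.

Conversely, suppose $\rho_\alpha(W)=h'\rho_\beta(W)$. Periodicity provides $\xi,\eta$ with $\mu\alpha\xi=\nu\alpha\eta$. Applying $\rho_\xi$ shows that $h'$ is the number (1). ∎

The next lemma turns a gap in the holonomy into orthogonal ideals. Functional calculus is taken in the relevant corner.

**Lemma 8.** *Let $U\in G_v$ have degree $p$, and let $g\in\mathbb T^k$. Suppose the support of $f\in C(\mathbb T)$ has diameter less than $\operatorname{dist}(g^p,H(U))$. Then*
$$f(U)\,A\,\gamma_g(f(U))=0.$$

*Proof.* We have $\gamma_g(f(U))=f(g^pU)$. Let $x$ be a word and put $a=f(U)xf(g^pU)$. By Lemma 3(a), it suffices to extend any given path to some $\lambda$ with $aS_\lambda=0$.

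We may assume $r(\lambda)=v$. Then (3) gives
$$aS_\lambda=f(U)\,xS_\lambda\, f(g^p\rho_\lambda(U)).$$
By Lemma 2, after extending $\lambda$, either this is zero or $xS_\lambda\in\mathbb TS_\kappa$ with $r(\kappa)=v$ and $s(\kappa)=s(\lambda)$. In the second case, Lemma 6(a) lets us append a common path to $\lambda$ and $\kappa$ so that $\rho_\kappa(U)=h\rho_\lambda(U)$. Here $h\in H(U)$. Then
$$aS_\lambda\in\mathbb T\,S_\kappa\, f(h\rho_\lambda(U))\,f(g^p\rho_\lambda(U)).$$
This vanishes, because $f(hz)f(g^pz)=0$ for every $z\in\mathbb T$. ∎

## 5. Proofs of Theorems A and B

The main step is the following lemma.

**Lemma 9.** *Assume $\operatorname{Per}(\Lambda,c)=\{0\}$. Let $q$ be a \*-homomorphism on $A$ that kills no vertex projection. Let $U_1,\dots,U_m\in G_v$ have linearly independent degrees, and put $C=C^*(S_v,U_1,\dots,U_m)$. Then there is a gauge-invariant seminorm $N$ on $C$ with $N(S_v)=1$ and $N(y)\le\|q(y)\|$ for all $y\in C$.*

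*Proof.* **Construction of $N$.** For $\alpha\in v\Lambda$ put $N_\alpha(y)=\|q(\rho_\alpha(y))\|$. These seminorms satisfy
$$N_{\alpha\beta}\le N_\alpha\le\|q(\cdot)\|,\qquad N_\alpha(S_v)=1.$$

Let $(y_j)$ be a dense sequence in $C$. Choose $\lambda_1,\lambda_2,\dots\in v\Lambda$, each extending the previous one, so that
$$N_{\lambda_n}(y_j)-N_{\lambda_n\alpha}(y_j)\le 1/n\qquad(j\le n,\ \alpha\in s(\lambda_n)\Lambda).$$
To arrange this for one $j$, pass to an extension whose value is within $1/n$ of the infimum over all extensions. The inequality then persists under further extension, so we can treat $j=1,\dots,n$ in turn.

Let $N=\lim_nN_{\lambda_n}$. This is a seminorm with $N(S_v)=1$ and $N\le\|q(\cdot)\|$. Moreover
$$
\sup_\alpha|N_{\lambda_n\alpha}(y)-N(y)|\longrightarrow0\qquad(y\in C). \tag{5}
$$
Indeed, (5) holds for each $y_j$ by construction, and all the seminorms are dominated by the norm.

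**Gauge invariance.** Let $p_i=d(U_i)$ and $P=\bigoplus_i\mathbb Zp_i$. The set
$$K=\{g\in\mathbb T^k:N\circ\gamma_g=N\}$$
is a closed subgroup containing the annihilator $P^\perp$. So $K^\perp\subseteq P$, and it suffices to prove $K^\perp=\{0\}$.

Let $p\in K^\perp$, and let $U$ be a product of the $U_i^{\pm1}$ of degree $p$. We claim that
$$
\sup\{|h-1|:h\in H(\rho_{\lambda_n}(U))\}\longrightarrow0. \tag{6}
$$
Suppose not. Then there is $\varepsilon>0$ such that, for infinitely many $n$, there are $\alpha_n,\beta_n$ with a common source and
$$\rho_{\lambda_n\alpha_n}(U)=h_n\rho_{\lambda_n\beta_n}(U),\qquad|h_n-1|\ge\varepsilon.$$
Appending a common path to $\alpha_n$ and $\beta_n$ preserves this identity. By Lemma 6(a), we may therefore also assume
$$\rho_{\lambda_n\alpha_n}(U_i)=h_{n,i}\,\rho_{\lambda_n\beta_n}(U_i)\qquad(1\le i\le m)$$
with $h_{n,i}\in\mathbb T$.

The assignment $p_i\mapsto h_{n,i}$ defines a character of $P$. Extend it to a character $g_n\in\mathbb T^k$ of $\mathbb Z^k$. The \*-homomorphisms $\rho_{\lambda_n\alpha_n}$ and $\rho_{\lambda_n\beta_n}\circ\gamma_{g_n}$ agree on the generators of $C$, and hence on $C$. Therefore
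$$h_n=g_n^p,\qquad N_{\lambda_n\alpha_n}=N_{\lambda_n\beta_n}\circ\gamma_{g_n}.$$
Pass to a subsequence with $g_n\to g$. By (5) and continuity of the gauge action, $N=N\circ\gamma_g$. Thus $g\in K$ and $h_n\to g^p=1$. This contradiction proves (6).

By Lemma 6(b), each $\rho_{\lambda_n}(U)$ has a further compression lying in $\mathbb TW_{\mu_n,\nu_n}$ for a periodic pair of degree $p$. (The compression is a unitary in a nonzero corner, so it is not zero.) By Lemma 7,
$$H_c(\mu_n,\nu_n)\subseteq H(\rho_{\lambda_n}(U)).$$
Now (6) gives $p\in\operatorname{Per}(\Lambda,c)=\{0\}$. ∎

**Proof of Theorem B.**

*(1)⇒(2).* Suppose a periodic pair of degree $p\ne0$ has non-dense holonomy, and let $W$ be its unitary. Choose $g$ with $g^p\notin\overline{H(W)}$. Choose $f$ as in Lemma 8, nonzero at some point of the spectrum of $W$.

The ideal $I$ generated by $f(W)$ is nonzero, and $I\,\gamma_g(I)=0$. Vertex projections are nonzero and fixed by $\gamma_g$, so $I$ contains none.

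*(2)⇒(3)* is immediate.

*(3)⇒(1).* Suppose $I\ne0$ contains no vertex projection, and let $q:A\to A/I$ be the quotient map. Take a nonzero positive $a\in I$. Lemma 3(a), applied to $\Phi(a)^{1/2}$, gives $\lambda_0$ and $\delta>0$ with
$$\|\rho_\lambda(\Phi(a))\|\ge\delta\qquad(\lambda\in\lambda_0\Lambda).$$

Choose a linear combination $a_0$ of words with $\|a-a_0\|<\delta/2$. By Lemma 6(b), there is $\lambda\in\lambda_0\Lambda$ such that $\rho_\lambda(a_0)$ is a linear combination of finitely many $V_j\in G_{s(\lambda)}$.

Let $P\subseteq\mathbb Z^k$ be the group generated by the degrees of the $V_j$, and let $p_1,\dots,p_m$ be a basis of $P$. Choose products $U_i$ of the $V_j^{\pm1}$ with $d(U_i)=p_i$. For $p=\sum n_ip_i$, write $U^{(p)}=U_1^{n_1}\cdots U_m^{n_m}$.

By Lemma 6(a), we may extend $\lambda$, and replace all these unitaries by their compressions, so that $V_j\in\mathbb TU^{(d(V_j))}$ for every $j$. With $v=s(\lambda)$, we then have a finite sum
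$$y:=\rho_\lambda(a_0)=\sum_{p\in P}z_pU^{(p)},\qquad\Phi(y)=z_0S_v .$$
Here $|z_0|=\|\rho_\lambda(\Phi(a_0))\|>\delta/2$. On the other hand $\|q(y)\|<\delta/2$, since $q(a)=0$. But the seminorm of Lemma 9 gives
$$|z_0|=N(\Phi(y))\le\int_{\mathbb T^k}N(\gamma_g(y))\,dg=N(y)\le\|q(y)\|,$$
a contradiction. ∎

**Proof of Theorem A.** The algebra $A$ is simple if and only if every nonzero ideal contains a vertex projection and every vertex projection generates $A$ as an ideal. Apply Theorem B and Lemma 4. ∎

## 6. Proof of Theorem C

Assume that $\Lambda$ is cofinal.

**Step 1: $\operatorname{Prim}A$ is a single orbit.** This is a standard type of argument for compact group actions, included for completeness.

By Zorn's lemma there is an ideal $M$ maximal among those omitting a fixed vertex projection. By Lemma 4, $M$ is a maximal ideal and contains no vertex projection. In particular it is primitive. By Lemma 3(b), $\bigcap_g\gamma_g(M)=0$.

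For each $a\in A$, the function $g\mapsto\|a+\gamma_g(M)\|=\|\gamma_g^{-1}(a)+M\|$ is continuous. Hence $g\mapsto\gamma_g(M)$ is a continuous map into $\operatorname{Prim}A$.

Let $F\subseteq\mathbb T^k$ be closed and nonempty, and let $R$ be a primitive ideal containing $\bigcap_{g\in F}\gamma_g(M)$. We claim that $R=\gamma_g(M)$ for some $g\in F$.

Otherwise, by maximality, for each $g\in F$ there is a positive $a_g\in\gamma_g(M)$ with $\|a_g+R\|=1$. The element $b_g=(a_g-\tfrac12)_+$ is not in $R$, but it lies in $\gamma_{g'}(M)$ for all $g'$ in a neighbourhood of $g$. Cover $F$ by finitely many such neighbourhoods. The product of the ideals generated by the corresponding $b_g$ lies in $R$. This contradicts primeness of $R$ and proves the claim.

So the orbit map is closed, and taking $F=\mathbb T^k$ shows that it is onto. Therefore
$$\operatorname{Prim}A\cong\mathbb T^k/K\cong\widehat{K^\perp},$$
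where $K$ now denotes the closed subgroup $\{g:\gamma_g(M)=M\}$.

**Step 2: $\operatorname{Per}(\Lambda,c)\subseteq K^\perp$.** Let $g\in K$, and let $W$ be the unitary of a periodic pair of degree $p$. We claim that $g^p\in\overline{H(W)}$.

If not, choose $f$ as in Lemma 8, nonzero at a point of the spectrum of the image of $W$ in its corner of $A/M$. Neither $f(W)$ nor $\gamma_g(f(W))$ lies in the prime ideal $M$. This contradicts Lemma 8.

If $p\in\operatorname{Per}(\Lambda,c)$, the claim gives $|g^p-1|\le\varepsilon$ for every $\varepsilon>0$. So $g^p=1$.

**Step 3: $K^\perp\subseteq\operatorname{Per}(\Lambda,c)$.** Let $p\in K^\perp$. By the Dauns–Hofmann theorem, the continuous function $\gamma_g(M)\mapsto g^{-p}$ defines a central unitary multiplier $Z$ of $A$. It satisfies $\gamma_g(Z)=g^pZ$.

Fix a vertex $v$ and $0<\varepsilon<1$. Taking the $p$-th Fourier coefficient of an approximant, we find a linear combination $a$ of degree-$p$ words with $\|ZS_v-a\|<\varepsilon$. For $\lambda\in v\Lambda$ we have $\rho_\lambda(ZS_v)=ZS_{s(\lambda)}$, which has norm one. So Lemma 6(b) gives a periodic pair $(\mu,\nu)$ of degree $p$ and a scalar $z$ with
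$$\|ZS_{s(\mu)}-zW_{\mu,\nu}\|<\varepsilon,\qquad|z|>1-\varepsilon.$$

Suppose $\rho_\alpha(W_{\mu,\nu})=h\rho_\beta(W_{\mu,\nu})$. Both $z\rho_\alpha(W_{\mu,\nu})$ and $z\rho_\beta(W_{\mu,\nu})$ lie within $\varepsilon$ of $ZS_{s(\alpha)}$. Hence $|h-1|<2\varepsilon/(1-\varepsilon)$. By Lemma 7, $p\in\operatorname{Per}(\Lambda,c)$. This proves part 1.

**Step 4: part 2.** Call a vertex $v$ *returning* if every path in $v\Lambda$ has an extension in $v\Lambda v$. Under either hypothesis of part 2, every set $s(u\Lambda)$ contains a returning vertex. This is clear in the strongly connected case. When $\Lambda^0$ is finite, choose $v\in s(u\Lambda)$ with $s(v\Lambda)$ minimal under inclusion.

Let $p\in\operatorname{Per}(\Lambda,c)$, and let $Z$ be as in Step 3. Choose a periodic pair $(\mu,\nu)$ of degree $p$. After appending a common path, we may assume its source $v$ is returning. Choose $\xi,\eta$ with $\mu\xi=\nu\eta$. Put $W=W_{\mu,\nu}$ and $Y=Z^*W$. Lemma 7 gives
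$$
\rho_{\beta\xi}(Y)\in\mathbb T\rho_\xi(Y)\qquad(\beta\in v\Lambda v). \tag{7}
$$

The element $Y$ is gauge-invariant, so it is a limit of linear combinations of degree-zero words. Given $\varepsilon>0$, Lemma 2 therefore gives $\beta\in v\Lambda$ with $\rho_\beta(Y)$ within $\varepsilon$ of $\mathbb CS_{s(\beta)}$. This property passes to extensions, so we may take $\beta\in v\Lambda v$. By (7), $\rho_\xi(Y)$ is within $\varepsilon$ of $\mathbb CS_{s(\xi)}$.

Since $\xi$ does not depend on $\varepsilon$, we conclude that $\rho_\xi(W)\in\mathbb TZS_{s(\xi)}$. As $Z$ is central,
$$H_c(\mu\xi,\nu\xi)=H(\rho_\xi(W))=\{1\}.$$
So $p$ is the degree of a periodic pair with trivial holonomy. The reverse inclusion holds by definition. The simplicity statement follows from Theorems A and B. ∎

## 7. Examples

Every one-vertex graph is cofinal, as witnessed by the identity zigzag.

### Example 1. Simple twisted algebras of a periodic graph that is not finitely aligned

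Let $\Lambda$ be the one-vertex 2-graph with edges $e_i$ of degree $(1,0)$ and $f_i$ of degree $(0,1)$, for $i\in\mathbb N$, and factorisations $e_if_j=f_ie_j$. The set $\operatorname{MCE}(e_i,f_i)$ is infinite.

Fix arbitrary $\theta_{ij}\in\mathbb T$. The rewriting rules $f_ie_j\to\overline{\theta_{ij}}\,e_if_j$ terminate and have no overlaps. So multiplication of normal forms defines a cocycle $c$, and
$$S_{e_i}S_{f_j}=\theta_{ij}S_{f_i}S_{e_j}.$$
Let $\Theta\subseteq\mathbb T$ be the group generated by all cyclic products $\theta_{i_1i_2}\theta_{i_2i_3}\cdots\theta_{i_li_1}$.

**Claim.** *$\mathcal O(\Lambda,c)$ is simple if and only if $\Theta$ is infinite. Otherwise its primitive ideal space is a circle.*

*Proof.* Two paths meet exactly when the string of subscripts of one is a prefix of that of the other. So the periodic pairs are the pairs with equal strings, and their degrees are the vectors $(n,-n)$.

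Put $W_i=W_{e_i,f_i}$. The relation above and the identity $S_{e_j}=S_{f_j}W_j$ give
$$\rho_{f_j}(W_i)=\rho_{e_j}(W_i)=\theta_{ij}W_j.$$
Appending $e_i$ to both paths in the definition of $H(W_i^n)$ shows that this set consists of the $n$-th powers of quotients of two cyclic products based at $i$. Hence $H(W_i^n)=\{z^n:z\in\Theta\}$.

By Lemmas 6 and 7, the holonomy set of every periodic pair of degree $(n,-n)$ contains this group, and for some such pair it equals this group. So $(n,-n)\in\operatorname{Per}(\Lambda,c)$ exactly when $z^n=1$ for all $z\in\Theta$. Apply Theorem C(1). ∎

### Example 2. The extra hypothesis in Theorem C(2) cannot be dropped

Let $E$ have vertices $v_0,v_1,\dots$ and two edges $a_j,b_j$ from $v_j$ to $v_{j-1}$ for each $j\ge1$. Define $\phi$ multiplicatively on paths by $\phi(a_j)=1$ and $\phi(b_j)=\exp(i2^{-j})$. On the cofinal 2-graph $E^*\times\mathbb N$, put
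$$c((\alpha,m),(\beta,n))=\phi(\beta)^m.$$

The periodic pairs are the pairs $((\kappa,m),(\kappa,n))$. If $s(\kappa)=v_j$, formula (1) gives the holonomy set
$$\{(\phi(\alpha)/\phi(\beta))^{m-n}:\alpha,\beta\in v_jE^*,\ s(\alpha)=s(\beta)\}.$$
For $m\ne n$ this is never $\{1\}$. However, it lies within $|m-n|2^{-j}$ of $1$. So $\operatorname{Per}(\Lambda,c)=\{0\}\times\mathbb Z$, and the algebra is not simple.

### Example 3. Simple non-exact 2-graph algebras

Let $\Gamma$ be a nontrivial countable group. Let $\Lambda$ be the one-vertex 2-graph with edges $e_i,f_i$ for $i\in\Gamma$ and factorisations $e_if_j=f_ie_{ij}$. Take $c=1$. This is a group-valued version of Ledrappier's three-dot system, whose finite version was studied as a 2-graph by Pask, Raeburn and Weaver.

**Claim.** *$\mathcal O(\Lambda,1)$ is simple and contains $C_r^*(\Gamma)$.*

*Proof.* Infinite paths correspond to labellings $\ell:\mathbb N^2\to\Gamma$ with
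$$\ell(a,b+1)=\ell(a,b)\,\ell(a+1,b).$$
The bottom row can be chosen freely.

Let $(\mu,\nu)$ be periodic, with $m=d(\mu)$ and $n=d(\nu)$. Then $\mu x=\nu x$ for every infinite path $x$. Shifting by $m+n$ shows that $\ell(m)=\ell(n)$ for every labelling.

Take a bottom row with exactly one nonidentity entry, at position $a$. Then $\ell(m)=1$ if $a\notin[m_1,m_1+m_2]$, and $\ell(m)\ne1$ if $a$ is an endpoint of that interval. The same holds for $n$. So the two intervals coincide, $m=n$, and $\mu=\nu$. Theorem A gives simplicity.

Put $u_i=S_{f_i}^*S_{e_i}$ and $V_i=u_iu_1^*$. The factorisation rule gives $u_iS_{f_j}=S_{e_{ij}}$ and $u_i^*S_{e_{ij}}=S_{f_j}$. Hence
$$V_iS_{e_j}=S_{e_{ij}},\qquad V_i^*S_{e_{ij}}=S_{e_j}.$$
Almost every path extends some $e_j$. By Lemma 3(a), an element $y\in A$ is therefore determined by the products $yS_{e_j}$. It follows that $V$ is a unitary representation of $\Gamma$.

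The linear isometry $\ell^2(\Gamma)\to A$ given by $\delta_j\mapsto S_{e_j}$ intertwines the left regular representation with left multiplication by $V$. By Lemma 3(a) again, the two representations have the same kernel in $C^*(\Gamma)$. So $C^*(V_i:i\in\Gamma)\cong C_r^*(\Gamma)$. ∎

There are countable groups for which $C_r^*(\Gamma)$ is not exact (Gromov; see [Os]). For such $\Gamma$, the simple algebra $\mathcal O(\Lambda,1)$ is not exact. The algebras in [RS], [LS], [Sh], [SWW], [KPS] and [ABS] are all nuclear, so it is not Morita equivalent to any of them.

## References

- **[ABS]** B. Armstrong, N. Brownlowe, A. Sims, *Simplicity of twisted C\*-algebras of Deaconu–Renault groupoids*, J. Noncommut. Geom. (2024).
- **[BCFS]** J. Brown, L. O. Clark, C. Farthing, A. Sims, *Simplicity of algebras associated to étale groupoids*, Semigroup Forum (2014).
- **[BNR]** J. Brown, G. Nagy, S. Reznikoff, *A generalized Cuntz–Krieger uniqueness theorem for higher-rank graphs*, J. Funct. Anal. (2014).
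- **[CKSS]** T. Carlsen, S. Kang, J. Shotwell, A. Sims, *The primitive ideals of the Cuntz–Krieger algebra of a row-finite higher-rank graph with no sources*, J. Funct. Anal. (2014).
- **[CLSV]** T. Carlsen, N. Larsen, A. Sims, S. Vittadello, *Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems*, Proc. London Math. Soc. (2011).
- **[CN]** J. Christensen, S. Neshveyev, *The primitive spectrum of C\*-algebras of étale groupoids with abelian isotropy*, arXiv (2024).
- **[KM]** B. Kwaśniewski, R. Meyer, *Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness*, Doc. Math. (2021).
- **[KPS]** A. Kumjian, D. Pask, A. Sims, *Simplicity of twisted C\*-algebras of higher-rank graphs and crossed products by quasifree actions*, J. Noncommut. Geom. (2016).
- **[LS]** P. Lewin, A. Sims, *Aperiodicity and cofinality for finitely aligned higher-rank graphs*, Math. Proc. Cambridge Philos. Soc. (2010).
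- **[Os]** D. Osajda, *Residually finite non-exact groups*, Geom. Funct. Anal. (2018).
- **[RS]** D. Robertson, A. Sims, *Simplicity of C\*-algebras associated to row-finite locally convex higher-rank graphs*, Israel J. Math. (2009).
- **[Sh]** J. Shotwell, *Simplicity of finitely aligned k-graph C\*-algebras*, J. Operator Theory (2012).
- **[Sp]** J. Spielberg, *Groupoids and C\*-algebras for left cancellative small categories*, Indiana Univ. Math. J. (2020).
- **[SWW]** A. Sims, B. Whitehead, M. Whittaker, *Twisted C\*-algebras associated to finitely aligned higher-rank graphs*, Doc. Math. (2014).
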